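# Multipartite entanglement of compact regions in holographic nodal line semimetals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long distance multipartite entanglement of holographic semimetals is known for infinite strips, where the measures decay with the strip width. We determine it for compact regions of arbitrary piecewise smooth shape and for any number of parties. When all lengths are scaled by $l$, the multi-entropy in the nodal line phase is an area law plus a term of order $l^{2-2/\mathbf z}$, where $\mathbf z$ is the infrared anisotropy exponent. Its coefficient is the integral, over all lines perpendicular to the nodal plane, of the length of a planar Steiner network. The derivation matches upper and lower bounds and assumes no symmetry of the regions. For suitably placed regions, the conditional mutual information, the genuine multi-entropy $\kappa$ and the Markov gap therefore grow as $l^{1.817}$ in the nodal line phase and as $l^{1.686}$ at the critical point. In the trivial phase they are at most of order $l\log l$. One amplitude, common to all shapes and measures, serves as an order parameter.

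## 1 Introduction

Topological phases differ in nonlocal properties of their ground states, and entanglement gives direct access to such properties. This is especially useful at strong coupling, where there is no band structure from which to read off an invariant. The holographic nodal line semimetal [1] is a controlled example, with a quantum phase transition from a nodal line phase to a trivial phase.

The entanglement entropy of a strip was shown to detect this transition in [2]. Chen, Ji and Sun [3] then studied the conditional mutual information (CMI), the genuine multi-entropy $\kappa$, the entanglement wedge cross section (EWCS) and the Markov gap. They found power laws in the strip width whose exponents jump at the transition, and interpreted the decay as short-range entanglement. Later work treated four parties and tilted strips in the Weyl semimetal [4]. It was shown in [5] that strip measures share one infrared (IR) exponent, which can describe growth in hyperscaling violating geometries. The strip amplitudes were derived analytically in [6].

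All of these results concern infinite parallel strips. The minimal surface equation is then integrable, and the answer is a density per unit transverse area. Such densities do not determine the entanglement among finite regions. They decay as $l^{-2/\mathbf z}$ or as $l^{-1-\mathbf z}$ depending on the orientation, whereas a finite region has faces of many orientations, as well as curvature and edges.

In this work we remove the restriction to strips. Let $P$ be a partition of space into $q$ parties, with interface $\Sigma$ and unit normal $N$, and let $lP$ be its dilation. For $\mathbf z>2$, which includes the nodal line phase and the critical point, we show that the multi-entropy obeys

$$
4G\,S^{(q)}(lP)=l^2\int_\Sigma\sigma(N)\,dA+\mathcal A\,l^{2-2/\mathbf z}\left[\int d^2\mathbf x\;\hat S^{(q)}(\mathbf x)+o(1)\right].\tag{1.1}
$$

Here $\mathbf x=(x,y)$ labels the lines parallel to the $z$ axis, and $\hat S^{(q)}(\mathbf x)$ is a renormalized Steiner length for the intervals that $P$ cuts out of that line. The area term cancels in the multipartite measures, and the second term remains and diverges with $l$. We also derive the corresponding formula for the EWCS and the Markov gap.

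Describing entanglement by one-dimensional channels is an idea from the study of Fermi surfaces [7], and integrals over chords occur in subleading terms there [8]. The orientation dependence of the area term for weakly coupled nodal lines was found in [9]. Large size expansions in isotropic holographic flows were studied in [10]. Our lower bound uses a vector field in the spirit of bit threads [11], together with standard compactness and slicing theorems for sets of finite perimeter [12].

Section 2 reviews the background and the measures, and Section 3 derives (1.1). Sections 4, 5 and 6 treat the CMI, $\kappa$ and the Markov gap. Section 7 contains the discussion.

## 2 Review of the holographic nodal line semimetal and the entanglement measures

### 2.1 The background geometry

The model couples gravity to a scalar with source $M$ and a complex two-form with source $b$. Its zero temperature solutions are

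$$
ds^2=u\,(-dt^2+dz^2)+\frac{dr^2}{u}+f\,(dx^2+dy^2),\tag{2.1}
$$

with $u,f\simeq r^2$ as $r\to\infty$, and $u\simeq u_0r^2$, $f\simeq f_0r^\alpha$ as $r\to0$. The anisotropy exponent is $\mathbf z=2/\alpha$. For the couplings of [1, 3], $\alpha=0.183$ in the nodal line phase $M/b<0.8597$, $\alpha=0.314$ at the critical point, and $\alpha=2$ in the trivial phase. The nodal ring lies in the $k_x$–$k_y$ plane.

We fix a cutoff $r_c$ and use the depth $\zeta=\int_r^{r_c}dr/u$. A hypersurface in the time slice, with Euclidean unit normal $\nu$ and Euclidean area element $dA$ in the coordinates $(\mathbf x,z,\zeta)$, has area

$$
\int H(\zeta)\,|\nu|_{v}\,dA,\qquad |\nu|_v^2=\nu_\zeta^2+\nu_z^2+v^2|\nu_\perp|^2,\qquad H=f\sqrt u,\quad v=\sqrt{u/f}.\tag{2.2}
$$

We write $\lesssim$ for inequalities up to a constant that depends only on the background, the cutoff and the undilated regions, and $\asymp$ for two-sided bounds. The properties of the background that enter (1.1) are

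$$
w\equiv-H'\ge0,\qquad w\simeq(1+\alpha)\,\mathcal A\,\zeta^{-2-\alpha}\ \ (\zeta\to\infty),\qquad v\asymp(1+\zeta)^{\alpha/2-1},\tag{2.3}
$$

with $H(\infty)=0$ and $\mathcal A=f_0u_0^{-1/2-\alpha}$. The asymptotic statements follow from the IR expansions and $\zeta\simeq1/(u_0r)$. The sign of $w$ follows from the null energy condition. Indeed, $r$ is affine on radial null rays, so the Raychaudhuri equation makes $H^{1/3}$ concave in $r$, and a positive concave function on $(0,\infty)$ cannot decrease. The amplitude $\mathcal A$ does not depend on the cutoff.

### 2.2 The regions and the measures

We consider partitions $P=(A_1,\dots,A_q)$ of $\mathbb R^3$ in which all parties but the last are bounded. The interface $\Sigma$ is a finite union of compact $C^2$ faces, meeting at nonzero angles along a finite union $\Gamma$ of $C^1$ edges. Precisely, we require that for some $c>0$ the function $\varrho(p)=c\min\{1,\operatorname{dist}(p,\Gamma)\}$ has two properties:

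1. The two open balls of radius $\varrho(p)$ tangent to $\Sigma$ at $p$ do not meet $\Sigma$.
2. The part of $\Sigma$ where $\varrho<\lambda$ has area $\lesssim\lambda$.

We call such partitions piecewise smooth. They include polyhedra, smooth bodies of any topology, and smooth bodies cut transversally by planes.

A bulk region $E$ with boundary value $\Omega\subset\mathbb R^3$ is a set of locally finite perimeter that equals the cylinder over $\Omega$ for $\zeta<0$. We count the area of $\partial E$ in $\zeta\ge0$. The holographic multi-entropy [13] is

$$
S^{(q)}=\frac1{4G}\inf\ \frac12\sum_{i=1}^q\operatorname{Area}(\partial E_i),\tag{2.4}
$$

where the $E_i$ partition the bulk and have boundary values $A_i$. For $q=2$ this is the Ryu–Takayanagi (RT) formula [14]. We represent the unbounded party by its complement. Intersecting with the cylinder over a large coordinate box increases no area, so all bulk regions may be taken inside this cylinder.

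The measures of interest are the mutual information $I(A:B)$ and

$$
\begin{aligned}
I(A:B|D)&=S_{AD}+S_{BD}-S_D-S_{ABD},\\
\kappa(A:B:C)&=S^{(3)}-\tfrac12(S_A+S_B+S_C),\\
h(A:B)&=2E_W(A:B)-I(A:B).
\end{aligned}\tag{2.5}
$$

Here $\kappa$ is the genuine multi-entropy [15], $E_W$ is the EWCS [16] and $h$ is the Markov gap [17].

## 3 The multi-entropy of large regions

We first rewrite the area as an integral over layers and define the problem on a single line. We then bound (2.4) from both sides.

### 3.1 Setup and the area term

Let $\Omega$ be a union of bounded parties. We divide all four coordinates by $l$, so that $\Omega$ is fixed and $v$ stands for $v(l\zeta)$. Define the area in a layer and the rescaled weight by

$$
a_E(s)=\int_{\partial E\cap\{0\le\zeta<s\}}|\nu|_v\,dA,\qquad w_l(s)=\frac{l^{2+\alpha}}{\mathcal A}\,w(ls).
$$

By (2.3), $w_l\lesssim w_\infty$ and $w_l\to w_\infty$ pointwise, where $w_\infty(s)=(1+\alpha)s^{-2-\alpha}$. Let $a_\Omega$ be the layer area of the cylinder over $\Omega$. Since $H(\zeta)=\int_\zeta^\infty w$, we have the exact identity

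$$
\operatorname{Area}(\partial E)=l^2\int_{\partial\Omega}\sigma(N)\,dA+\mathcal A\,l^{2-\alpha}F_l(E),\qquad F_l(E)=\int_0^\infty(a_E-a_\Omega)\,w_l\,ds.\tag{3.1}
$$

The first term is the area of the cylinder, and $\sigma(N)=\int_0^\infty H\,|N|_v\,d\zeta$ in the original coordinates.

### 3.2 The problem on one line

Assume $0<\alpha<1$. We call the line through $\mathbf x$ *regular* if it meets $\Sigma$ transversally and avoids $\Gamma$. Regular lines form an open set of full measure, because $\Gamma$ and $\{N_z=0\}$ project onto compact null sets. A regular line meets $\partial\Omega$ in finitely many points $z_1,\dots,z_n$.

Let $e$ be a region of the $(z,\zeta)$ half-plane with boundary value $\Omega_{\mathbf x}$. Let $\ell_e(s)$ be the Euclidean length of $\partial e$ in $0\le\zeta<s$. We set

$$
L(e)=\int_0^\infty[\ell_e(s)-ns]\,w_\infty\,ds,\qquad L_l(e)=\int_{\delta_l}^\infty[\ell_e(s)-ns]\,w_l\,ds,\qquad\delta_l=l^{-1/3}.\tag{3.2}
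$$

Thus $L$ is the length of $\partial e$ in the metric

$$
\zeta^{-2-2\alpha}\,(d\zeta^2+dz^2),\tag{3.3}
$$

with $n$ vertical half-lines subtracted. The function in (1.1) is

$$
\hat S^{(q)}(\mathbf x)=\inf\ \tfrac12\sum_iL(e_i),
$$

taken over partitions of the half-plane with boundary values $A_{i,\mathbf x}$. Throughout, a hat denotes a measure computed on one line from $L$. We need three facts about this problem.

**(a) An integrable lower bound.** Let $t_k$ be the distance along the line from $z_k$ to the nearest other point of $\Sigma$. A semicircle about $z_k$ of radius less than $t_k/2$ joins different boundary values, so it crosses $\partial e$. The corresponding half-discs are disjoint. Hence

$$
\ell_e(s)-ns\ge-\sum_k(s-t_k/2)_+ .\tag{3.4}
$$

It follows that $L$ and $L_l$ are at least $-\Lambda(\mathbf x)$, where $\Lambda$ is a constant times $\sum_kt_k^{-\alpha}$, summed over all crossings with $\Sigma$. The tangent balls give $t_k\ge2\varrho|N_z|$, so

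$$
\int\Lambda\,d^2\mathbf x\lesssim\int_\Sigma|N_z|^{1-\alpha}\varrho^{-\alpha}\,dA<\infty .
$$

Vertical lines give $\hat S^{(q)}\le0$, so $\hat S^{(q)}$ is integrable.

**(b) Compactness.** Suppose that $L_l(e_l)$ is bounded above along a sequence $l\to\infty$. Since $\ell_{e_l}(s)$ increases with $s$, it is then bounded for each $s$. A subsequence therefore converges locally in measure to a region $e$ with the same boundary value. Perimeter is lower semicontinuous, so (3.4) and Fatou's lemma give

$$
L(e)\le\liminf L_l(e_l).
$$

The same argument applies to $L$ itself, also along a sequence of lines converging to a regular line. In particular, minimizers exist and $\hat S^{(q)}$ is lower semicontinuous.

**(c) Trial regions.** Call a region *straight* if it equals the cylinder for $\zeta<\delta$, for some $\delta>0$. Any region, or partition, can be made straight by pushing it down by $\delta$ and filling the gap with the cylinder. This replaces $w_\infty(s)$ by $w_\infty(s+\delta)$ in (3.2), so $L$ converges to its original value as $\delta\to0$.

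A straight region can be transported to nearby lines by the piecewise linear map of $z$ that matches the crossing points. The derivative of this map tends to one, so $L$ varies continuously. Together with (b), this shows that $\hat S^{(q)}$ is continuous on the regular lines.

### 3.3 The cylinder is almost minimal near the boundary

The weight $w_l$ becomes singular at $s=0$, so a small deformation there could in principle overwhelm the IR term. The following bound excludes this. For $0<\alpha\le2$, every $E$ and all $l,s>0$,

$$
a_\Omega(s)-a_E(s)\lesssim s^2\log(2+1/s).\tag{3.5}
$$

To prove it, note that the normal segments of length $\varrho/4$ through $\partial\Omega$ are disjoint. They sweep out an open set $\mathcal U\subset\mathbb R^3$. Extend the outward normal $N$ to $\mathcal U$ by keeping it constant along them, and let $d$ be the distance to the complement of $\mathcal U$. Then $|\nabla N|\lesssim1/d$, and $d\gtrsim\varrho$ on $\partial\Omega$.

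Let $\bar v$ be the minimum of $v$ in the layer. By (2.3), $\int_0^sv\,d\zeta\lesssim s\bar v$. With a constant $\gamma$ to be chosen, define on $\mathcal U$

$$
m=|N|_{\bar v},\qquad\theta=\frac{\gamma s}{m\,d},\qquad Y=(1-\theta^2)_+\,\frac{(v^2N_\perp,\;N_z)}{|N|_v}.
$$

The field $Y$ has no $\zeta$ component, and extends by zero to a Lipschitz field. Its last factor is bounded. Both the gradient of that factor along $\mathbb R^3$ and $\nabla\log\theta$ are $\lesssim1/(md)$. Hence $|\operatorname{div}Y|\le c_0/(md)$ where $\theta<1$, with $c_0$ independent of $\gamma$, $s$ and $l$. We take $\gamma=c_0$. Let $\bar\theta$ equal $\theta$ where $\theta<1$, and zero elsewhere. Then

$$
s\,|\operatorname{div}Y|\le\bar\theta,\qquad|\nu|_v\ge Y\cdot\nu+\bar\theta\,|\nu_\zeta| .\tag{3.6}
$$

The second inequality is Cauchy–Schwarz, using $(1-\theta^2)^2+\theta^2\le1$.

By the divergence theorem, the fluxes of $Y$ through $\partial E$ and through the cylinder differ by $\int(1_E-1_\Omega)\operatorname{div}Y$ over the layer. A vertical line on which $1_E\ne1_\Omega$ must cross $\partial E$ within the layer. The first inequality in (3.6) therefore bounds this difference by $\int_{\partial E}\bar\theta\,|\nu_\zeta|$. Integrating the second inequality, we find that $a_E$ is at least the flux through the cylinder. This gives

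$$
a_\Omega-a_E\le\int_{\partial\Omega}\min\{1,\theta^2\}\int_0^s|N|_v\,d\zeta\,dA\lesssim s\int_{\partial\Omega}m\min\{1,\theta\}\,dA\lesssim s\int_{\partial\Omega}\min\{1,s/\varrho\}\,dA .
$$

Property 2 of Section 2.2 now gives (3.5).

### 3.4 The lower bound

We return to $\alpha<1$ and split the integral $F_l$ at $s=\delta_l$. By (3.5), the part $s<\delta_l$ is at least $-O(\delta_l^{1-\alpha}\log l)$.

For $s>\delta_l$ we use $|\nu|_v\ge(\nu_\zeta^2+\nu_z^2)^{1/2}$ on $\partial E$, and $|N|_v\le|N_z|+v$ on the cylinder. Slicing gives

$$
a_E(s)\ge\int\ell_{E_{\mathbf x}}(s)\,d^2\mathbf x,\qquad a_\Omega(s)\le s\int n\,d^2\mathbf x+O\big(s\,(ls)^{\alpha/2-1}\big).
$$

The last term contributes $O(l^{\alpha/2-1}\delta_l^{-1-\alpha/2})=O(l^{-2(1-\alpha)/3})$ to $F_l$. Hence, uniformly in $E$,

$$
F_l(E)\ge\int L_l(E_{\mathbf x})\,d^2\mathbf x-o(1).\tag{3.7}
$$

Apply this to each member of a minimizing partition. Fact (a) allows Fatou's lemma in $\mathbf x$, and fact (b) applies on each line. We obtain

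$$
\liminf_{l\to\infty}\ \tfrac12\sum_iF_l(E_i)\ge\int\hat S^{(q)}\,d^2\mathbf x .
$$

### 3.5 The upper bound

Fix $\eta>0$ and a compact set $K$ of regular lines with $\int_{K^c}\Lambda<\eta$. By (c), each point of $K$ has a neighborhood carrying a transported straight partition whose value is within $\eta$ of $\hat S^{(q)}(\mathbf x)$. Finitely many such neighborhoods cover $K$.

Choose a square grid in the $\mathbf x$ plane so fine that every square meeting $K$ lies in one of these neighborhoods. Over such a square we use the corresponding partition. Over the other squares we use the cylinder, for which $L=0$.

The resulting bulk regions are straight and independent of $l$. The walls between squares have Euclidean area $O(s)$ in a layer, and their normals lie in the $\mathbf x$ plane. Since $v(l\zeta)\to0$ for every $\zeta>0$, they cost nothing in the limit, and dominated convergence gives

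$$
F_l(E_i)\to\int L(E_{i,\mathbf x})\,d^2\mathbf x .\tag{3.8}
$$

Half the sum of these limits is at most $\int\hat S^{(q)}d^2\mathbf x+O(\eta)$. Letting $\eta\to0$ matches the lower bound. **This proves (1.1) for every piecewise smooth partition, every $q\ge2$ and $0<\alpha<1$.**

In the trivial phase, $\alpha=2$ and $w\lesssim(1+\zeta)^{-4}$. We then integrate (3.5) over all $s$, and use the cylinder for the upper bound:

$$
0\le l^2\int_\Sigma\sigma(N)\,dA-4G\,S^{(q)}(lP)\lesssim l\int_0^\infty\frac{\zeta^2\log(2+l/\zeta)}{(1+\zeta)^4}\,d\zeta\lesssim l\log l .\tag{3.9}
$$

### 3.6 The large $l$ behavior as a probe of the phase transition

Let $Q$ be any linear combination of entropies and multi-entropies in which each face of $\Sigma$ has total coefficient zero. Examples are $\kappa$, the tripartite information, and the mutual information and CMI when $A$ and $B$ share no face. For $\alpha<1$, equation (1.1) gives

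$$
\lim_{l\to\infty}\frac{Q(lP)}{l^{2-\alpha}}=\frac{\mathcal A}{4G}\int\hat Q(\mathbf x)\,d^2\mathbf x ,\tag{3.10}
$$

whereas $Q=O(l\log l)$ in the trivial phase.

Now fix $\alpha_n$ to be the exponent of the nodal line phase, and take any $Q$ and $P$ for which the integral at $\alpha_n$ is nonzero. Then

$$
\mathcal O\equiv\lim_{l\to\infty}\frac{l^{\alpha_n-2}\,Q(lP)}{\int\hat Q\big|_{\alpha_n}d^2\mathbf x}=
\begin{cases}\mathcal A/4G>0,&\text{nodal line phase},\\ 0,&\text{critical point and trivial phase}.\end{cases}\tag{3.11}
$$

This order parameter is independent of the shape, the measure, the number of parties and the cutoff. The next sections show that the integral is nonzero for simple partitions.

## 4 The conditional mutual information and its scaling behavior

### 4.1 Calculation on one line

Along a geodesic of (3.3), $\zeta^{-1-\alpha}\cos\varphi$ is conserved, where $\varphi$ is the angle to the $z$ axis. If $\zeta_*$ is the turning depth, the horizontal distance from the turning point is $\zeta_*J(\varphi)$, with

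$$
J(\varphi)=\frac1{1+\alpha}\int_0^\varphi(\cos\varphi')^{\frac1{1+\alpha}}\,d\varphi',\qquad J_0=J(\pi/2),\quad J_1=J(\pi/6).
$$

An interval of length $t$ has $t=2J_0\zeta_*$ and $d\hat S/dt=\zeta_*^{-1-\alpha}$. Since $\hat S$ is homogeneous of degree $-\alpha$,

$$
\hat S(t)=-a_\alpha t^{-\alpha},\qquad a_\alpha=(2J_0)^{1+\alpha}/\alpha .\tag{4.1}
$$

This is the strip amplitude, as obtained in [6].

### 4.2 The large $l$ behavior for compact regions

Cut a convex body into $A$, $D$ and $B$ by two parallel planes that are not parallel to the $z$ axis. On a line with successive chords $t_1,t_2,t_3$,

$$
\hat I(A:B|D)=a_\alpha\left[t_2^{-\alpha}+(t_1+t_2+t_3)^{-\alpha}-(t_1+t_2)^{-\alpha}-(t_2+t_3)^{-\alpha}\right].\tag{4.2}
$$

By strict convexity of $t^{-\alpha}$, this is positive on every line through the interiors of all three parts. It vanishes on the other lines. If a line of the first kind exists, the CMI therefore grows as $l^{2-\alpha}$, although $A$ and $B$ are a distance of order $l$ apart.

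For two disjoint smooth convex bodies, let $t_1,t_2$ be the chords and $g$ the gap on a line that meets both. Comparing the two pairings of the endpoints gives

$$
I(lA:lB)=\frac{\mathcal A\,a_\alpha}{4G}\,l^{2-\alpha}\int d^2\mathbf x\left[g^{-\alpha}+(t_1+g+t_2)^{-\alpha}-t_1^{-\alpha}-t_2^{-\alpha}\right]_++o(l^{2-\alpha}),\tag{4.3}
$$

where the integral runs over these lines. For two unit balls on a common $z$ axis, the arithmetic–geometric mean inequality shows that the integral is positive whenever their gap is less than $2(\sqrt2-1)$. If no line meets both bodies, the integral vanishes.

### 4.3 Removing the cutoff

Equation (4.3) also holds when the cutoff is removed before $l\to\infty$. To see this, measure the unscaled depth from the AdS boundary, and write $I_\epsilon$ for the mutual information with cutoff $\zeta=\epsilon<1$.

For $\zeta\le2$, the ratio $-H'/H$ is bounded below by a positive constant, and $v$ and $v'$ are bounded. Hence there is an $R$, independent of $l$ and $\epsilon$, such that the caps

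$$
\zeta=\tau\,(1-|X-X_0|^2/R^2),\qquad X\in\mathbb R^3,\quad0<\tau\le2,
$$

have mean curvature of the same sign as the planes of constant $\zeta$. Take $X_0$ farther than $R$ from the entangling surface and increase $\tau$. The maximum principle forbids a first contact with the RT surface. For $\zeta\le1$, each RT surface therefore stays within distance $R$ of its cylinder.

Cut the RT surface of $lA\cup lB$ at $\zeta=1$, where it bounds regions $A'$ and $B'$. Gluing its two shallow pieces to the RT surfaces of $A'$ and $B'$ gives trial surfaces for $lA$ and $lB$. Hence $I_\epsilon(lA:lB)\le I_1(A':B')$. Cutting the surfaces of $lA$ and $lB$ instead gives the opposite inequality, for another such pair of regions.

Mutual information is monotonic under inclusion [18]. For large $l$, $I_\epsilon$ thus lies between the values of $I_1$ for slightly shrunk and slightly enlarged bodies. The integral in (4.3) is continuous under these changes, so (4.3) holds uniformly in $\epsilon$.

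## 5 Multipartite entanglement from the multi-entropy

### 5.1 Positivity of $\kappa$

On every line $\hat\kappa\ge0$, because each region of a minimizing partition is a trial region for its own entropy. Suppose that the line meets the parties in the order $C,A,B,C$. Equality would then force the three regions to be the minimal wedges of $A$, $B$ and $C$. These wedges do not fill the half-plane, so $\hat\kappa>0$.

Now cut any piecewise smooth convex body into $A$ and $B$ by a plane that is not parallel to the $z$ axis. The lines through the cut have the above order, and they have positive measure. By (3.10), $\kappa$ grows as $l^{2-\alpha}$ for every such piecewise smooth partition.

### 5.2 The bisected ball

For two adjacent intervals of equal length $t$, the minimal network consists of a vertical leg and two geodesics meeting at $2\pi/3$, as in [3, 6]. This stationary network is the global minimum because (3.3) has negative curvature, which makes the total length a convex function of the junction point.

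Each side leg passes its turning point and reaches the junction at $\varphi=\pi/6$, so $t=(J_0+J_1)\zeta_*$. Using $d\hat S^{(3)}/dt=2\zeta_*^{-1-\alpha}$ and homogeneity, we obtain

$$
\hat\kappa=\kappa_\alpha t^{-\alpha},\qquad\kappa_\alpha=\frac{(2J_0)^{1+\alpha}+J_0^{1+\alpha}-2(J_0+J_1)^{1+\alpha}}{\alpha}.\tag{5.1}
$$

Let $A$ and $B$ be the halves $z>0$ and $z<0$ of a ball of radius $l$. After rescaling, $t=(1-|\mathbf x|^2)^{1/2}$ and $\int t^{-\alpha}d^2\mathbf x=2\pi/(2-\alpha)$. Therefore

$$
\kappa\simeq\frac{\mathcal A}{4G}\,\frac{2\pi\kappa_\alpha}{2-\alpha}\,l^{2-\alpha}.\tag{5.2}
$$

If the cutting plane contains the $z$ axis instead, no regular line meets both halves, and $\kappa=o(l^{2-\alpha})$. The genuine tripartite entanglement of a single ball thus identifies the normal to the nodal plane.

## 6 Multipartite entanglement from the EWCS

The EWCS is a minimum inside a region that is itself a minimizer, so it needs a separate argument.

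### 6.1 The Markov gap as a constrained minimum

Let $\Omega=A\cup B$, and let $W$ be its entanglement wedge. A cross section splits $W$ into regions $E_A$ and $E_B$ with boundary values $A$ and $B$. As in [17],

$$
4G\,(h+S_A+S_B)=\inf_{E_A\sqcup E_B=W}\big[\operatorname{Area}(\partial E_A)+\operatorname{Area}(\partial E_B)\big].\tag{6.1}
$$

On a line, let $\hat k$ be the minimum of $L(e_A)+L(e_B)$ over disjoint pairs whose union is a minimal wedge for $\Omega_{\mathbf x}$. Then $\hat h=\hat k-\hat S_A-\hat S_B$. By (b) and the continuity of $\hat S_\Omega$, the function $\hat k$ is lower semicontinuous.

We show, for $\alpha<1$, that

$$
\lim_{l\to\infty}\frac{h(lA:lB)}{l^{2-\alpha}}=\frac{\mathcal A}{4G}\int\hat h\,d^2\mathbf x .\tag{6.2}
$$

The lower bound holds for every piecewise smooth partition. For the upper bound we assume two conditions:

- **(i)** The minimal wedge $\omega_{\mathbf x}$ of $\Omega_{\mathbf x}$ is unique on almost every line.
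- **(ii)** The complement of $\Omega$ splits into a bounded part $C'$ and the remainder $C''$, so that $(A,B,C',C'')$ is piecewise smooth, with no face between $A$ and $C''$ or between $B$ and $C'$.

Both hold for a convex body cut by a plane, where $C'$ is the part of a surrounding box on the side of $A$. Condition (ii) also holds whenever $A$ and $B$ are a positive distance apart. The asymptotics of $E_W=(h+I)/2$ follow from (6.2) and (1.1).

### 6.2 Derivation

We first control the wedge. By (3.7) and (1.1), the integral of $L_l(W_{\mathbf x})-\hat S_\Omega(\mathbf x)$ is at most $o(1)$. By (a) and (b), its negative part tends to zero in $L^1$. The whole function therefore tends to zero in $L^1$. Any sequence $l\to\infty$ then has a subsequence along which, on almost every line, all limits of $W_{\mathbf x}$ are minimal wedges.

Apply (3.7) to $E_A$ and $E_B$ along this subsequence. Their limits on a line are admissible in the definition of $\hat k$. Fatou's lemma gives the lower bound in (6.2).

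For the upper bound, take a bulk region $U$ with boundary value $A\cup C'$, and set $E_A=W\cap U$ and $E_B=W\setminus U$. The usual cutting and pasting inequalities [18] give

$$
a_{W\cap U}+a_{W\setminus U}+a_{W\cup U}+a_{U\setminus W}\le2a_W+2a_U,
$$

with equality when $\partial W$ and $\partial U$ do not overlap. By (ii), equality holds for the corresponding cylinders. Hence

$$
F_l(E_A)+F_l(E_B)\le2F_l(W)+2F_l(U)-F_l(W\cup U)-F_l(U\setminus W).\tag{6.3}
$$

Let $U$ be patched from straight regions as in Section 3.5. The first two terms on the right converge, by (1.1) and (3.8). For the last two we use (3.7), fact (b) and $W_{\mathbf x}\to\omega_{\mathbf x}$. The upper limit of (6.3) is then at most $\int\Psi\,d^2\mathbf x$, where

$$
\Psi=2\hat S_\Omega+2L(U_{\mathbf x})-L(\omega_{\mathbf x}\cup U_{\mathbf x})-L(U_{\mathbf x}\setminus\omega_{\mathbf x}).
$$

It remains to choose $U$. Fix a regular line $\mathbf x_0$ with a unique wedge $\omega$. The minimal cross section consists of finitely many geodesic arcs, ending on $\partial\omega$ or at the boundary points between $A$ and $B$. A geodesic deviates from the vertical by $O(\zeta^{2+\alpha})$ near $\zeta=0$, so the latter ends can be made vertical at an arbitrarily small cost.

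Inside $\omega$, let $U_{\mathbf x_0}$ be the side belonging to $A$. Outside $\omega$, add a thin collar along that side and a thin rectangle over $C'_{\mathbf x_0}$. This region is straight, and its boundary does not overlap $\partial\omega$. Consequently

$$
\Psi(\mathbf x_0)=L(\omega\cap U_{\mathbf x_0})+L(\omega\setminus U_{\mathbf x_0})\le\hat k(\mathbf x_0)+\eta .
$$

Transport this region to nearby lines. Uniqueness and (b) give $\omega_{\mathbf x}\to\omega$ as $\mathbf x\to\mathbf x_0$, so $\Psi$ is upper semicontinuous at $\mathbf x_0$. Since $\hat k$ is lower semicontinuous, $\Psi\le\hat k+3\eta$ in a neighborhood of $\mathbf x_0$.

We now patch as in Section 3.5, choosing $K$ among the lines with a unique wedge. On the remaining squares the cylinder gives $\Psi\le2\Lambda$, while $\hat k\ge-2\Lambda$. Thus $\int\Psi\le\int\hat k+O(\eta)$, which proves (6.2).

In the trivial phase we take $U$ to be the cylinder in (6.3), and bound the subtracted terms as in (3.9). Under (ii), this gives $h=O(l\log l)$. The order parameter (3.11) can therefore also be extracted from $h$.

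### 6.3 The large $l$ behavior of the Markov gap

For two adjacent intervals $\hat h>0$, since their minimal wedges do not fill the wedge of their union. The Markov gap thus grows as $l^{2-\alpha}$ for all the cut convex bodies of Section 5.1.

For equal intervals, the cross section is the vertical segment ending at depth $t/J_0$. Its renormalized length is $-(t/J_0)^{-\alpha}/\alpha$. For the ball bisected at $z=0$, we find

$$
h\simeq\frac{\mathcal A}{4G}\,\frac{2\pi h_\alpha}{2-\alpha}\,l^{2-\alpha},\qquad h_\alpha=\frac2\alpha\left[(2J_0)^{1+\alpha}-J_0^{1+\alpha}-J_0^{\alpha}\right].\tag{6.4}
$$

As a check, (3.3) becomes the hyperbolic plane when $\alpha\to0$. In this limit $\kappa_\alpha\to3\log(2/\sqrt3)$ and $h_\alpha\to2\log2$, which are the known AdS$_3$ values in units of $1/4G$ [15, 17].

## 7 Discussions and outlook

We have determined the leading long distance multipartite entanglement of compact regions in the holographic nodal line semimetal. Table 1 compares it with the strip results.

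| Phase | Strip along $x$, per area [3] | Strip along $z$, per area [3] | Compact regions |
|---|---|---|---|
| Nodal line | $l^{-11.93}$ | $l^{-0.183}$ | $l^{1.817}$ |
| Critical | $l^{-7.37}$ | $l^{-0.314}$ | $l^{1.686}$ |
| Trivial | $l^{-2}$ | $l^{-2}$ | $O(l\log l)$ |

*Table 1. Large $l$ behavior of $\kappa$ and the Markov gap. The last column refers to a convex body cut by a plane not parallel to the $z$ axis.*

The decay of the strip densities does not imply short-range entanglement. A state prepared from a product state by a local circuit of fixed depth has zero mutual information beyond a fixed distance. Here, by (4.3), the mutual information of two balls diverges as they are enlarged and moved apart in proportion. At leading order the state behaves as a continuum of independent channels along $z$. The coefficient in (3.10) is accordingly invariant under area preserving maps of the $\mathbf x$ plane and under $\mathbf x$-dependent shifts of $z$.

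The results have the following scope. We used the classical geometric prescriptions for all measures, and took the backgrounds and their exponents from [1, 3]. Except in Section 4.3, the limit $l\to\infty$ is taken at a fixed cutoff, on which the limiting coefficient does not depend. The condition $\mathbf z>2$ cannot be relaxed for general piecewise smooth shapes: near an edge where a chord shrinks linearly, $\int t^{-\alpha}d^2\mathbf x$ diverges for $\alpha\ge1$. Finally, $\mathcal O$ detects the IR geometry of the nodal line phase, and it is not itself a topological invariant.

Several questions remain open. The first is how $\mathcal A$ behaves as $M/b$ approaches its critical value. The second is the true growth rate for partitions whose line integral vanishes. The third is the analogue of (1.1) at the critical point of the Weyl semimetal, where planes should take the place of lines.
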